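\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\wh}{\widehat}
\newcommand{\mf}{\mathfrak}
\newcommand{\mbb}{\mathbb}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\title{Patching along Laurent covers \\ and applications to field invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the period-index bound of Harbater, Hartmann and
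Krashen for fraction fields of two-dimensional complete domains and their
finite extensions. The bound follows from a local-global principle with
respect to rank one valuations. That principle is obtained from Zorn's lemma
and patching along covers by two sets, without models, resolution of
singularities or analytic spaces. The same method bounds the $u$-invariant.
\end{abstract}

%%%%%%%%%%%%%%%%%
\section{Introduction} \label{intro}
%%%%%%%%%%%%%%%%%

In this paper we give a short proof of the main theorem of Harbater, Hartmann
and Krashen in \cite{HHK15}, which bounds the index of a central simple algebra
in terms of its period. We deduce the theorem from a local-global principle
whose proof needs only basic commutative algebra.

Over a complete discretely valued field, the index of a tame Brauer class is
controlled by the residue field. The theorem of \cite{HHK15} is a
two-dimensional counterpart of this fact. It concerns a finite extension $E$ of
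the fraction field of a ring $S$ of one of two kinds:
\begin{enumerate}[(i)]
\item a two-dimensional Noetherian complete local domain with residue field $k$;
\item the $t$-adic completion of $T[x]$, for a complete discrete valuation ring
$T$ with uniformizer $t$ and residue field $k$.
\end{enumerate}
Write $p=\cha(k)\ge 0$. The notion of Brauer dimension is recalled in
Section~\ref{csa}.

\begin{thm} \label{main}
Let $E$ be as in (i) or (ii), and let $d$ be the Brauer dimension of $k$ away
from $p$. If the period of $\alpha\in\Br(E)$ is not divisible by $p$, then
$\ind(\alpha)$ divides $\per(\alpha)^{d+1}$.
\end{thm}

This is \cite[Theorem~1.1]{HHK15}, except that we do not require the extension
in (ii) to be separable. We obtain it from the following result, which has no
hypothesis on the period or on the residue fields.

\begin{thm} \label{lgp}
Let $R$ be a two-dimensional Noetherian domain that is $t$-adically complete
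for some nonzero $t\in R$, and let $E$ be its fraction field. Let $\Omega$ be
the set of rank one valuations of $E$ that are non-negative on $R$, and write
$E_v$ for the completion at $v\in\Omega$. Then for all $\alpha\in\Br(E)$,
\[\ind(\alpha)=\lcm\{\ind(\alpha_{E_v}) \mid v\in\Omega\}.\]
\end{thm}

We also include two complements, which play no part in the proof of
Theorem~\ref{main}. Theorem~\ref{mixed} recovers the bound of \cite{HHK15} for
arbitrary periods in mixed characteristic; as there, this relies on resolution
of singularities and on two local results of Parimala and Suresh \cite{PS14}.
Theorem~\ref{qf} recovers the $u$-invariant bound of \cite{HHK15}, without the
assumption that the ring in (i) is regular or equicharacteristic.

Period-index bounds of this type go back to Saltman's work on $p$-adic curves
\cite{Sal97}, which was generalized in \cite{HHK09} and \cite{Lie11}. Local
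cases were treated in \cite{COP02} and \cite{Hu13}. The proof of
Theorem~\ref{main} in \cite{HHK15} starts from field patching on projective
curves \cite{HH10}, carries it over to open subsets and exceptional divisors by
a refinement principle, and then combines resolution of singularities with
Saltman's analysis of ramification. The closest precedent for
Theorem~\ref{lgp} is Mehmeti's local-global principle for projective and
affinoid curves \cite{Meh19}. It is proved by patching on Berkovich spaces, and
it essentially contains Theorem~\ref{lgp} in situation~(ii). It was used to
bound field invariants in \cite{Man24} and \cite{BDM25}, and our passage from
valuations to numerical bounds is of the same kind. See also \cite{RS13} for
the index and discrete valuations. None of these results is used in our proofs.

The main simplification is that we never construct a cover on whose pieces the
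algebra is understood. We patch only along the cover of a ring $A$ by $A[f]$
and $A[f^{-1}]$. If Theorem~\ref{lgp} were false, Zorn's lemma would give a
subring of $E$ that is maximal with respect to this failure. Patching forces
that ring to be a valuation ring, and Hensel's lemma rules this out. The
individual steps have classical sources. Laurent covers come from Tate's proof
of acyclicity \cite{Tat71}, and the use of a maximal subring imitates
Chevalley's extension theorem. The factorization we need is Cartan's lemma, as
in \cite{HV96} and \cite{HH10}, and Proposition~\ref{weier} is a form of
Weierstrass preparation related to those in \cite{HHK13}.

The paper is arranged as follows. Section~\ref{covers} proves an abstract
principle (Proposition~\ref{principle}) that reduces questions about a domain
to Laurent covers and valuation rings. Section~\ref{completions} passes to
$t$-adic completions and establishes patching for a Laurent cover.
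Section~\ref{applications} contains the applications: Theorems~\ref{lgp}
and~\ref{main} are proved in Section~\ref{csa}, and the two complements in
Sections~\ref{mixed section} and~\ref{qf section}.

%%%%%%%%%%%%%%%%%
\section{Laurent covers and valuations} \label{covers}
%%%%%%%%%%%%%%%%%

This section is independent of any completeness or dimension hypothesis. Let
$R$ be a Noetherian domain with fraction field $E$. By a \emph{subalgebra} we
always mean a finitely generated $R$-subalgebra of $E$.

\subsection{Laurent covers}

\begin{defn}
Let $A$ be a subalgebra and let $f\in E^\times$. The associated \emph{Laurent
cover} of $A$ consists of the subalgebras
\[A_1=A[f],\qquad A_2=A[f^{-1}],\qquad A_0=A[f,f^{-1}].\]
\end{defn}

Clearly $A_0=A_1+A_2$. The intersection $A_1\cap A_2$ can be larger than $A$,
but only by a bounded denominator:

\begin{lem} \label{intersection}
There is a nonzero $c\in R$ such that $c(A_1\cap A_2)\subseteq A$.
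\end{lem}

\begin{proof}
The leading coefficients of the polynomials in $A[X]$ that vanish at $f$ form,
together with $0$, an ideal $I$ of $A$. Since $I$ is finitely generated, there
is an $M\ge 1$ such that for each $m\ge M$, every nonzero element of $I$ is the
leading coefficient of such a polynomial of degree $m$.

Let $z=a_0+\dots+a_mf^m$ lie in $A_2$, where $a_i\in A$ and $m\ge M$. Equating
this expression with a polynomial in $f^{-1}$ and multiplying by a power of $f$
shows that $a_m\in I$. So $z$ can be rewritten with a smaller $m$. Hence
$A_1\cap A_2\subseteq A+Af+\dots+Af^{M-1}$, and we take $c$ to be a common
denominator of $1,f,\dots,f^{M-1}$.
\end{proof}

\subsection{A valuative principle}

\begin{prop}[Valuative Principle] \label{principle}
Suppose that certain subalgebras are designated as \emph{good}, and that the
following hold.
\begin{enumerate}[(a)]
\item A subalgebra that contains a good one is good.
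\item If $A_1$ and $A_2$ are good for some Laurent cover of $A$, then $A$ is good.
\item Every valuation ring $V$ with $R\subseteq V\subseteq E$ contains a good
subalgebra.
\end{enumerate}
Then $R$ is good.
\end{prop}

\begin{proof}
Suppose not, and consider the rings between $R$ and $E$ that contain no good
subalgebra. One of them is $R$. The union of a chain of such rings is again
such a ring, because subalgebras are finitely generated. By Zorn's lemma there
is a maximal one, say $V$.

By (c), $V$ is not a valuation ring, so there is an $f\in E^\times$ with
$f,f^{-1}\notin V$. By maximality, each of $V[f]$ and $V[f^{-1}]$ contains a
good subalgebra. Generators of these two subalgebras involve only finitely many
elements of $V$, which generate a subalgebra $A\subseteq V$. Then $A[f]$ and
$A[f^{-1}]$ are good by (a). So $A$ is good by (b), a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%
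\section{Completions and their rings of fractions} \label{completions}
%%%%%%%%%%%%%%%%%

We now prepare to verify the hypotheses of Proposition~\ref{principle} for
properties defined in terms of $t$-adic completions. From here on, $R$, $t$,
$E$ and $\Omega$ are as in Theorem~\ref{lgp}.

\subsection{Setup} \label{setup}

Let $B$ be any ring between $R$ and $E$, let $\mf m$ be a prime of $B$, and let
$\mf q=\mf m\cap R$. The dimension inequality \cite[Theorem~15.5]{Mat86} states
that
\begin{equation} \label{dim}
\hgt(\mf m)+\trdeg\bigl(\kappa(\mf m)/\kappa(\mf q)\bigr)\le\hgt(\mf q)\le 2,
\end{equation}
where $\kappa(\cdot)$ denotes the residue field.

\begin{lem} \label{rank one}
Let $V$ be a valuation ring with $R\subseteq V\subsetneq E$. There is a
$v\in\Omega$ such that $tV$ contains every $z\in E$ with $v(z)>v(t)$.
\end{lem}

\begin{proof}
By (\ref{dim}), $V$ has a prime $\mf p$ of height one. Then $V_{\mf p}$ is the
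ring of some $v\in\Omega$. If $z\notin tV$ then $t/z\in V\subseteq V_{\mf p}$,
and so $v(z)\le v(t)$.
\end{proof}

For a subalgebra $A$, let $\wh A$ be its $t$-adic completion, and set
\[E_A=\wh A\otimes_R E.\]
Thus $E_R=E$. The ring $\wh A$ is Noetherian and flat over $A$, it has $t$ in
its Jacobson radical, and $\wh A/t^m\wh A=A/t^mA$ for all $m$. By flatness,
nonzero elements of $R$ are non-zero-divisors on $\wh A$, so
$\wh A\subseteq E_A$. These rings need not be domains, and they are zero if $t$
is a unit in $A$. We use the same notation for elements of $A$ or $E$ and for
their images in $E_A$.

\begin{prop} \label{weier}
Let $A$ be a subalgebra.
\begin{enumerate}[(a)]
\item For every nonzero $s\in R$, we have $E_A=E+s\wh A$.
\item The ring $E_A$ is the total ring of fractions of $\wh A$. In particular,
it has only finitely many maximal ideals.
\end{enumerate}
\end{prop}

\begin{proof}
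A prime $\mf M$ of $\wh A$ that contains $t$ corresponds to a prime $\mf m$ of
$A$ with $A/\mf m=\wh A/\mf M$. The two have the same height, since their local
rings have the same completion. So (\ref{dim}) gives $\hgt(\mf M)\le 2$, and
hence $\dim\wh A\le 2$. If $\hgt(\mf M)=2$, then (\ref{dim}) also shows that
$\mf m\cap R$ is maximal and that the finitely generated algebra $A/\mf m$ is
algebraic over $R/(\mf m\cap R)$. In this case $\wh A/\mf M$ is therefore a
finite $R$-module.

Let $g\in\wh A$ be a non-zero-divisor, and let $J$ be the ideal of those
elements of $\wh A$ that some power of $t$ multiplies into $g\wh A$. Choose $m$
with $t^mJ\subseteq g\wh A$. A minimal prime of $J$ has positive height, since
it contains $g$. It does not contain $t$, since $t$ is a non-zero-divisor
modulo $J$. So every prime $\mf M\supseteq J+t\wh A$ has height two. The ring
$\wh A/(J+t\wh A)$ has a finite filtration with quotients $\wh A/\mf M$ for such
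primes. Hence it is generated as an $R$-module by the images of finitely many
elements of $A$. As $R$ is $t$-adically complete and $\wh A/J$ is $t$-adically
separated, the same elements generate $\wh A/J$ over $R$
\cite[Theorem~8.4]{Mat86}.

It follows that $\wh A=A+J$, and so
\[\wh A=A+t^m\wh A=A+t^mJ= A+g\wh A.\]
For nonzero $c\in R$, taking $g=cs$ gives $c^{-1}\wh A\subseteq E+s\wh A$. This
proves (a).

It also follows that $\wh A/J$ is a finite $R$-algebra. Its dimension is less
than $2=\dim R$, so $J$ contains a nonzero element $c\in R$. Then $g$ divides
$t^mc$ and is thus a unit in $E_A$. This proves (b), since the total ring of
fractions of a Noetherian ring is semilocal.
\end{proof}

\subsection{Patching and factorization} \label{patching section}

Let $D$ be a finite dimensional $E$-algebra with basis $1,u_2,\dots,u_m$. After
multiplying $u_2,\dots,u_m$ by a common denominator of the structure constants,
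we may assume that the $R$-span $\Lambda$ of this basis is a ring. Given a
Laurent cover of a subalgebra $A$, we write, for $i=0,1,2$,
\[E_i=E_{A_i},\qquad D_i=D\otimes_E E_i,\qquad
\Lambda_i=\Lambda\otimes_R\wh A_i\subseteq D_i.\]
By completeness, $1+t\Lambda_i$ is a subgroup of $D_i^\times$. In equations
that take place in $D_0$, elements of $D_1$ and $D_2$ stand for their images.

\begin{prop} \label{patching}
In the above situation:
\begin{enumerate}[(a)]
\item The map $E_A\to E_1\times_{E_0}E_2$ is an isomorphism, and the difference
map $\wh A_1\times\wh A_2\to\wh A_0$ is surjective.
\item Every $h\in 1+t\Lambda_0$ is a product $h_1h_2$ with $h_i\in 1+t\Lambda_i$.
\item Every $g\in D_0^\times$ is a product $g_1g_2$ with $g_i\in D_i^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $B=A_1\cap A_2$. The sequence $0\to B\to A_1\times A_2\to A_0\to 0$ is
exact. It stays exact modulo each power of $t$, because $A_0$ has no
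$t$-torsion. The transition maps are surjective, so it stays exact after
$t$-adic completion. With $c$ as in Lemma~\ref{intersection}, the inclusion
$A\to B$ and the map $c:B\to A$ compose to multiplication by $c$ in both
orders. Hence $\wh A\to\wh B$ becomes an isomorphism after tensoring with $E$,
and (a) follows.

(b) Suppose we have $h_i\in 1+t\Lambda_i$ such that
$h_1^{-1}hh_2^{-1}=1+t^jy$, with $j\ge1$ and $y\in\Lambda_0$. For $j=1$ we can
take $h_1=h_2=1$. By (a), we may write $y=y_1+y_2$ with $y_i\in\Lambda_i$.
Replacing $h_1$ by $h_1(1+t^jy_1)$ and $h_2$ by $(1+t^jy_2)h_2$ gives the same
situation with $j+1$ in place of $j$. The two resulting sequences converge, and
their limits give the factorization.

(c) We may assume that $E_0\ne0$. Choose a nonzero $s\in R$ with
$sg^{-1}\in t\Lambda_0$. By Proposition~\ref{weier}(a), there is a $b\in D$
with $b-g\in s\Lambda_0$. Then $g^{-1}b\in 1+t\Lambda_0$, so $g=bh$ with
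$h\in 1+t\Lambda_0$. The element $b$ is a unit in $D_0$, hence a
non-zero-divisor in $D$, hence a unit in $D$. Write $h=h_1h_2$ as in (b), and
take $g_1=bh_1$ and $g_2=h_2$.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Local-global principles and field invariants} \label{applications}
%%%%%%%%%%%%%%%%%

We now combine the two preceding sections. For algebras, and later for
quadratic forms, we first prove a local-global principle over the general ring
$R$. We then specialize to situations (i) and (ii) to obtain numerical bounds.

\subsection{Applications to central simple algebras} \label{csa}

Let $D$ be a central simple $E$-algebra of degree $N$, and let $L$ be a
commutative $E$-algebra. Write $\chi_a\in L[X]$ for the reduced characteristic
polynomial of $a\in D\otimes_E L$. An idempotent $e\in D\otimes_EL$ has
\emph{rank} $r$ if it becomes a matrix of rank $r$ under every homomorphism
from $L$ to an algebraically closed field. This is equivalent to
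$\chi_e=X^{N-r}(X-1)^r$, because an idempotent matrix is locally conjugate to a
diagonal one. If $L$ is a field and $0\le r\le N$, then by Wedderburn's theorem
an idempotent of rank $r$ exists if and only if $\ind(D\otimes_EL)$ divides
$r$, and any two of them are conjugate.

\begin{proof}[Proof of Theorem~\ref{lgp}]
Let $D$ be the division algebra in the class $\alpha$, and let $N$ be its
degree. The least common multiple $r$ of the local indices divides $N$. Call a
subalgebra $A$ \emph{good} if $D\otimes_EE_A$ contains an idempotent of rank
$r$. It suffices to show that $R$ is good, for then $N$ divides $r$. We check
the conditions of Proposition~\ref{principle}, of which (a) is clear.

\smallskip
\emph{Condition (b).} Let $e_1\in D_1$ and $e_2\in D_2$ be idempotents of rank
$r$. For each maximal ideal $\mf n$ of $E_0$, choose a unit
$y_{\mf n}\in D_0/\mf nD_0$ with $e_1y_{\mf n}=y_{\mf n}e_2$. There are finitely
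many $\mf n$ by Proposition~\ref{weier}(b), so the $y_{\mf n}$ have a common
lift $y\in D_0$. The element
\[g=e_1ye_2+(1-e_1)y(1-e_2)\]
satisfies $e_1g=ge_2$. It reduces to $y_{\mf n}$ modulo each $\mf n$, so it is
a unit. Write $g=g_1g_2$ as in Proposition~\ref{patching}(c). Then
\[g_1^{-1}e_1g_1=g_2e_2g_2^{-1}\quad\text{in } D_0.\]
By Proposition~\ref{patching}(a), the two sides are induced by a single element
$e\in D\otimes_EE_A$. Since $E_A\to E_1\times E_2$ is injective, $e$ is
idempotent and $\chi_e=X^{N-r}(X-1)^r$. Thus $A$ is good.

\smallskip
\emph{Condition (c).} If $V=E$, take $A=R[t^{-1}]$, for which $E_A=0$.
Otherwise choose $v$ as in Lemma~\ref{rank one}. By the definition of $r$,
there is an idempotent $e\in D\otimes_EE_v$ of rank $r$. Choose $a\in D$ so
close to $e$ that every coefficient of $\chi_a-\chi_e$ has value greater than
$v(t)$. These coefficients then lie in $tV$. So there is a subalgebra
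$A\subseteq V$ with
\[\chi_a\in X^{N-r}(X-1)^r+tA[X].\]
By Hensel's lemma, $\chi_a=P_0P_1$ for comaximal monic polynomials
$P_0,P_1\in\wh A[X]$ of degrees $N-r$ and $r$. Write $1=Q_0P_0+Q_1P_1$. By the
Cayley--Hamilton theorem, $(Q_0P_0)(a)\in D\otimes_EE_A$ is idempotent. Over an
algebraically closed field it becomes the projection onto the kernel of
$P_1(a)$, which has dimension $r$. Thus $A$ is good.
\end{proof}

Now let $S$ and $E$ be as in (i) or (ii). In case (i), let $t$ be any nonzero
element of the maximal ideal of $S$. In both cases $S$ is a two-dimensional
Noetherian domain that is $t$-adically complete. Let $R\subseteq E$ be a finite
$S$-algebra with fraction field $E$. Then Theorem~\ref{lgp} applies to $R$, and
it remains to study the fields $E_v$. The three lemmas needed for this are
standard, and we include their proofs.

\begin{lem} \label{valuations}
For $v\in\Omega$, with residue field $\kappa_v$, one of the following holds.
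\begin{enumerate}[(a)]
\item The field $\kappa_v$ is an extension of $k$, and the rational rank of $v$
is at most $2-\trdeg(\kappa_v/k)$.
\item The valuation $v$ is discrete, and $\kappa_v$ is a complete discretely
valued field whose residue field is finite over $k$.
\end{enumerate}
In both cases, $E_v$ has a non-trivial henselian valuation whose value group
$\Gamma$ and residue field $\kappa\supseteq k$ satisfy
\begin{equation} \label{abh}
\dim_{\mbb Q}(\Gamma\otimes\mbb Q)+\trdeg(\kappa/k)\le 2.
\end{equation}
\end{lem}

\begin{proof}
Let $\mf q\ne0$ be the center of $v$ on $S$. Suppose first that $\mf q$ is the
maximal ideal in case (i), or that $t\in\mf q$ in case (ii). Then
$\kappa(\mf q)$ is an extension of $k$ of transcendence degree $2-\hgt(\mf q)$.
Abhyankar's inequality \cite[Theorem~1]{Abh56} says that the rational rank of
$v$ plus $\trdeg(\kappa_v/\kappa(\mf q))$ is at most $\hgt(\mf q)$; passing from
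the fraction field of $S$ to $E$ changes neither term. This gives (a).

Otherwise $\mf q$ has height one, and $S/\mf q$ is a one-dimensional complete
local domain with residue field finite over $k$. (In case (ii), $S/\mf q$ is
finite over $T$, because modulo $t$ it is a proper quotient of $k[x]$.) By the
Krull--Akizuki theorem \cite[Theorem~11.7]{Mat86} applied to $S_{\mf q}$, the
valuation $v$ is discrete and $\kappa_v$ is finite over the fraction field of
$S/\mf q$. This gives (b).

For the last assertion, use $v$ itself in case (a). In case (b), use the
composite of $v$ with the valuation of $\kappa_v$, whose value group is
$\mbb Z^2$.
\end{proof}

In the next lemma, $H^i(L)$ denotes $H^i(L,\mbb Z/\ell)$. We identify $\mu_\ell$
with $\mbb Z/\ell$, so that $H^2(L)$ is the $\ell$-torsion of $\Br(L)$, and we
write $(\pi)\in H^1(L)$ for the Kummer class of $\pi\in L^\times$. See also
\cite{Wad83}.

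\begin{lem} \label{tame}
Let $L$ be a henselian valued field with value group $\Gamma$ and residue field
$\kappa$. Let $\ell\ne\cha(\kappa)$ be a prime with $\mu_\ell\subset L$, and let
$\pi_1,\dots,\pi_j\in L^\times$ be elements whose values form a basis of
$\Gamma/\ell\Gamma$. Then every $\beta\in H^2(L)$ has the form
\[\beta=\beta_0+\sum_i\psi_i\cup(\pi_i)+\sum_{i<i'}c_{ii'}\,(\pi_i)\cup(\pi_{i'}),\]
with $\beta_0\in H^2(\kappa)$, $\psi_i\in H^1(\kappa)$ and
$c_{ii'}\in\mbb Z/\ell$. Moreover, $\ind(\beta)$ divides $\ell^j\ind(\beta_0)$.
\end{lem}

\begin{proof}
By ramification theory \cite[Section~5.3]{EP05}, the inertia group of $L$ has a
closed normal subgroup of order prime to $\ell$ with quotient $\mbb Z_\ell^j$,
and the classes $(\pi_i)$ restrict to a basis of its $H^1$. So its cohomology
is the exterior algebra on these classes. As they are defined over $L$, the
Hochschild--Serre spectral sequence degenerates, and the products of distinct
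$(\pi_i)$ generate $H^*(L)$ as a module over $H^*(\kappa)$. This gives the
formula. Collecting terms according to their last factor shows that
$\beta-\beta_0$ is a sum of $j$ classes of cyclic algebras of degree $\ell$.
Finally, $\beta_0$ is split by a separable extension of $\kappa$ of degree
$\ind(\beta_0)$, which lifts to an unramified extension of $L$.
\end{proof}

\begin{lem} \label{prime period}
Let $\ell\ne\cha(E)$ be a prime and let $c\ge1$. Suppose that over every finite
extension of $E$ containing $\mu_\ell$, each Brauer class killed by $\ell$ has
index dividing $\ell^c$. Then $\ind(\alpha)$ divides $\per(\alpha)^c$ for all
$\alpha\in\Br(E)$ of $\ell$-power period.
\end{lem}

\begin{proof}
Adjoining $\mu_\ell$ has degree prime to $\ell$, so the hypothesis holds over
every finite extension of $E$. If $\alpha$ has period $\ell^m>1$, then
$\ell^{m-1}\alpha$ is split by an extension of degree dividing $\ell^c$. Over
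that extension the period of $\alpha$ divides $\ell^{m-1}$, and we conclude by
induction on $m$.
\end{proof}

As in \cite{HHK15}, the \emph{Brauer dimension} of $k$ \emph{away from} $p$ is
$0$ when the absolute Galois group of $k$ is pro-$p$ (trivial, if $p=0$). In
all other cases it is the least $d\ge1$ with the following property: if $k'/k$
is finitely generated of transcendence degree $\tau\le1$, then
$\ind(\gamma)\mid\per(\gamma)^{d+\tau-1}$ for each $\gamma\in\Br(k')$ of period
prime to $p$.

\begin{proof}[Proof of Theorem~\ref{main}]
Decomposing $\alpha$ into primary parts, we may assume that its period is a
power of a prime $\ell\ne p$. Finite extensions of $E$ are again of type (i) or
(ii), with the same $S$. So by Lemma~\ref{prime period}, it is enough to show
that $\ind(\alpha)\mid\ell^{d+1}$ when $\ell\alpha=0$ and $\mu_\ell\subset E$. By
Theorem~\ref{lgp}, it is enough to show this for $\beta=\alpha_{E_v}$, for each
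$v\in\Omega$.

Give $E_v$ the valuation in (\ref{abh}), and write $\beta$ as in
Lemma~\ref{tame}. Let $\tau=\trdeg(\kappa/k)$. Since $\Gamma\ne0$, and since
$j=\dim\Gamma/\ell\Gamma$ is at most the rational rank of $\Gamma$, we have
\[\tau\le1\qquad\text{and}\qquad j+\tau\le2.\]

Suppose that $d\ge1$. The class $\beta_0$ comes from an $\ell$-torsion class
over a finitely generated subextension of $\kappa/k$, so
$\ind(\beta_0)\mid\ell^{d+\tau-1}$. Hence $\ind(\beta)$ divides
$\ell^{d+\tau-1+j}$, which divides $\ell^{d+1}$.

Suppose that $d=0$. Then $k$ has $\ell$-cohomological dimension $0$, so
$\kappa$ has $\ell$-cohomological dimension at most $\tau$
\cite[Section~II.4.2]{Ser97}. Thus $\beta_0=0$, and $\ind(\beta)\mid\ell$ if
$j\le1$. If $j=2$ then $\tau=0$, so the $\psi_i$ vanish too. Then $\beta$ is a
multiple of $(\pi_1)\cup(\pi_2)$, and again $\ind(\beta)\mid\ell$.
\end{proof}

\subsection{The mixed characteristic case} \label{mixed section}

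Theorem~\ref{lgp} also applies to classes of period $p$. To bound their local
indices we quote the same two results of Parimala and Suresh as does
\cite{HHK15}. Recall that a field $\kappa$ of characteristic $p>0$ has
\emph{$p$-rank} $m$ if $[\kappa:\kappa^p]=p^m$. Let $B$ be a complete regular
local ring whose residue field has characteristic $p$ and $p$-rank $m$, and
whose fraction field $L$ has characteristic zero. Let $\beta\in\Br(L)$ have
period $p$.
\begin{enumerate}[(PS1)]
\item If $\dim B=1$, then $\ind(\beta)\mid p^{\max(1,2m)}$
\cite[Theorem~2.4 and Corollary~2.5]{PS14}.
\item If $\dim B=2$, $\mu_p\subset L$, and $\beta$ is ramified at most along the
two members of a regular system of parameters, then $\ind(\beta)\mid p^{2m+2}$
\cite[Proposition~3.5]{PS14}.
\end{enumerate}

\begin{thm}[{\cite[Theorem~4.23]{HHK15}}] \label{mixed}
In the situation of Theorem~\ref{main}, suppose that $\cha(E)=0<p$ and that $k$
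has $p$-rank $n$. Then $\ind(\alpha)$ divides $\per(\alpha)^{\max(d+1,2n+2)}$
for all $\alpha\in\Br(E)$.
\end{thm}

\begin{proof}
By Theorem~\ref{main}, Lemma~\ref{prime period} and Theorem~\ref{lgp}, it
suffices to show that $\ind(\alpha_{E_v})\mid p^{2n+2}$ for $v\in\Omega$, when
$p\alpha=0$ and $\mu_p\subset E$. The ring $R$ is excellent (see \cite{Val76}
for case (ii)). By resolution of singularities for excellent surfaces
\cite{Lip78}, followed by blowing up closed points, there is a regular scheme
$\mathcal X$, proper and birational over $\Spec R$, on which the ramification of
$\alpha$ is contained in a strict normal crossing divisor. Let $P$ be the center
of $v$ on $\mathcal X$.

If $P$ has codimension one, then $v$ is discrete. If $\cha(\kappa_v)=p$, then
$\kappa_v$ has $p$-rank at most $n+1$ by Lemma~\ref{valuations}, and (PS1)
applies to $E_v$. Otherwise Lemma~\ref{valuations}(b) holds. Then
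Lemma~\ref{tame}, together with (PS1) for $\kappa_v$, shows that
$\ind(\alpha_{E_v})$ divides $p^{1+\max(1,2n)}$, which divides $p^{2n+2}$.

If $P$ has codimension two, then $\kappa(P)$ is finite over $k$ by (\ref{dim}).
Let $B$ be the completion of $\mathcal O_{\mathcal X,P}$. By (PS2), the index of
$\alpha$ over the fraction field of $B$ divides $p^{2n+2}$. Since $v$ has rank
one, the map $\mathcal O_{\mathcal X,P}\to E_v$ extends by continuity to $B$.
The kernel $\mf P$ of the extension meets $\mathcal O_{\mathcal X,P}$ in zero. So
$B_{\mf P}$ is a field or a discrete valuation ring, it contains $E$, and its
residue field embeds in $E_v$. The index of $\alpha$ over this residue field
divides its index over the fraction field, because a right ideal specializes to
a right ideal of the same dimension. The assertion follows.
\end{proof}

For finite $k$ we have $d=1$ and $n=0$. So $\ind(\alpha)\mid\per(\alpha)^2$ for
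all $\alpha$ in this case, which gives \cite[Corollary~1.2]{HHK15}.

\subsection{Applications to quadratic forms} \label{qf section}

The argument carries over to quadratic forms, with isotropic vectors in place
of idempotents. As in \cite{HHK09}, the orthogonal group is handled by the
Cayley transform. Let $u(L)$ be the supremum of the dimensions of anisotropic
forms over a field $L$. Let $u_s(k)$ be the least number such that
$u(k')\le2^\tau u_s(k)$ for all finitely generated $k'/k$ of transcendence
degree $\tau\le1$.

\begin{thm} \label{qf}
\begin{enumerate}[(a)]
\item In the situation of Theorem~\ref{lgp}, suppose that $2\in R^\times$. A
quadratic form over $E$ of dimension at least three is isotropic if it is
isotropic over $E_v$ for all $v\in\Omega$.
\item Let $E$ be as in (i) or (ii), with $p\ne2$. Then $u(E)\le4u_s(k)$.
Equality holds if $u(k')=u_s(k)$ for every finite extension $k'/k$.
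\end{enumerate}
\end{thm}

\begin{proof}
(a) We may assume that the form $q$ is regular. Let $W$ be its underlying space,
and let $b(x,y)=q(x+y)-q(x)-q(y)$. When $q(z)$ is a unit, let $\rho_z$ be the
reflection $x\mapsto x-q(z)^{-1}b(x,z)z$. Call a subalgebra $A$ \emph{good} if
$q$ has a unimodular zero in $W\otimes_EE_A$. We again apply
Proposition~\ref{principle}, whose first condition is clear.

Take $D=\End_E(W)$, with adjoint involution $\sigma$. Choose the basis of
$\Lambda$ to consist of eigenvectors of $\sigma$, so that $\Lambda$ is
$\sigma$-stable. If $h$ in Proposition~\ref{patching}(b) is an isometry, then
$h_1$ and $h_2$ can be taken to be isometries. Indeed, if $1+t^jy$ in that proof
is an isometry, then $y+\sigma(y)\in t\Lambda_0$. So $y\equiv y_1'+y_2'$ modulo
$t$, where $y_i'=(y_i-\sigma(y_i))/2$. In place of $1+t^jy_i$ we may therefore
use the isometry $(1+t^jy_i'/2)(1-t^jy_i'/2)^{-1}$.

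\smallskip
\emph{Condition (b).} Let $x_i$ be a unimodular zero over $E_i$, for $i=1,2$. We
first arrange that $x_1=x_2$ over $E_0$, for which we may assume $E_0\ne0$. Over
each of the finitely many residue fields of $E_0$ at maximal ideals, the
quadratic form
\[w\mapsto q(w)b(x_1,x_2)-b(w,x_1)b(w,x_2)\]
is nonzero, because $q$ is regular of dimension at least three. As $E$ is
infinite, there is a $w\in W$ at which $q$ and all these forms are nonzero.
After replacing $x_1$ by $\rho_wx_1$, we may thus assume that
$b(x_1,x_2)\in E_0^\times$. Then $z=x_1-x_2$ satisfies $q(z)\in E_0^\times$ and
$\rho_zx_2=x_1$.

The sets $s\wh A_0$, for nonzero $s\in R$, define a ring topology on $E_0$.
Since $1+t\wh A_0$ is a group, the units are open and inversion is continuous.
By Proposition~\ref{weier}(a), $E$ is dense. So there is a $z'\in W$ with
$q(z')\ne0$ and $\rho_{z'}\rho_z\in1+t\Lambda_0$. Write $\rho_{z'}\rho_z=h_1h_2$
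with isometries $h_i\in1+t\Lambda_i$. The zeros $h_1^{-1}\rho_{z'}x_1$ and
$h_2x_2$ then agree over $E_0$, as desired.

By Proposition~\ref{patching}(a), they are induced by a zero
$x\in W\otimes_EE_A$. The coordinates of $x$ generate the unit ideal in
$E_1\times E_2$, so they generate an ideal of $E_A$ with zero annihilator. That
ideal contains a non-zero-divisor, which is a unit by
Proposition~\ref{weier}(b). Thus $A$ is good.

\smallskip
\emph{Condition (c).} As before, we may assume that $V\ne E$ and choose $v$ as
in Lemma~\ref{rank one}. By approximating a hyperbolic pair over $E_v$ and
rescaling, we find independent vectors $x,y\in W$ with $b(x,y)=1$ and
$c:=q(x)q(y)\in tV$. Let $A=R[c/t]$. By Hensel's lemma, $X^2+X+c$ has a root
$\lambda\in\wh A$ with $\lambda\equiv-1$ modulo $t$. Then $\lambda x+q(x)y$ is a
unimodular zero of $q$, so $A$ is good. This proves (a).

\smallskip
(b) Give $E_v$ the valuation in (\ref{abh}). A diagonal form of dimension
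greater than $[\Gamma:2\Gamma]\,u(\kappa)$ has more than $u(\kappa)$ entries with
the same value modulo $2\Gamma$, so it is isotropic by Hensel's lemma. Since
$u(\kappa)\le2^{\trdeg(\kappa/k)}u_s(k)$, we get $u(E_v)\le4u_s(k)$. The upper
bound now follows from (a).

For the lower bound, choose $v$ centered at a height one prime of $S$, taking
the prime $(x)$ in case (ii). By the proof of Lemma~\ref{valuations}, $E$ has a
valuation with value group $\mbb Z^2$ and residue field $k'$ finite over $k$.
Let the values of $\pi_1,\pi_2\in E$ generate the value group. If $q_0$ is a
diagonal lift of an anisotropic form over $k'$, then
$q_0\otimes\langle1,\pi_1,\pi_2,\pi_1\pi_2\rangle$ is anisotropic. Hence
$u(E)\ge4u(k')$.
\end{proof}

Part (b) contains \cite[Theorem~4.11]{HHK15}. The explicit values in
\cite[Theorem~1.3]{HHK15} follow from it by inserting the known values of
$u_s(k)$, which come from Tsen--Lang theory and \cite{Lee13}.

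\end{document}
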